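\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{qtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ct}{\operatorname{cl}_\theta}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\empt}{\emptyset}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title{Resolvability and extent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space $X$ is maximally resolvable if it splits into $\Delta(X)$
dense sets, where $\Delta(X)$ is the least size of a non-empty open
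set. The extent $e(X)$ is the supremum of the sizes of the closed
discrete subsets of $X$. Juh\'asz, Soukup and Szentmikl\'ossy proved
that a regular space with $\Delta(X)>e(X)$ splits into $\omega$ dense
sets, and they left maximal resolvability open even for Lindel\"of
spaces.

We prove that if $V=L$ then every regular space with $\Delta(X)>e(X)$
is maximally resolvable, with no restriction on the cardinals
involved. In particular, it is consistent that all regular Lindel\"of
spaces of uncountable dispersion character are maximally resolvable.

In ZFC we reach the same conclusion if $|X|=\Delta(X)=\mu^+$, where
$\mu$ is regular and $\mu^{e(X)^+}=\mu$. We do not decide whether the
general statement is a theorem of ZFC.
\end{abstract}

\maketitle

\section{Spaces of small extent}

All spaces in this paper are $T_1$. A space $X$ is {\em
$\kappa$-resolvable} if it has $\kappa$ pairwise disjoint dense
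subsets. The {\em dispersion character} $\Delta(X)$ is the least size
of a non-empty open subset of $X$, and $X$ is {\em maximally
resolvable} if it is $\Delta(X)$-resolvable. The {\em extent} $e(X)$ is
the least infinite cardinal that bounds the sizes of all closed
discrete subsets of $X$.

Resolvability can be verified locally, as El'kin showed in \cite{El}.

\begin{lemma}\label{lm:elkin}
If each non-empty open subset of $X$ includes a non-empty
$\kappa$-resolvable subspace, then $X$ is $\kappa$-resolvable.
\end{lemma}

For several natural classes of spaces one can find $\omega$ disjoint
dense sets, and the real question is whether $\omega$ can be raised to
$\Delta(X)$. Monotonically normal spaces were treated by Juh\'asz,
Soukup and Szentmikl\'ossy in \cite{MN}. If they are crowded then they
are $\omega$-resolvable, but a measurable cardinal yields one of
uncountable dispersion character that is not $\omega_1$-resolvable.
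Juh\'asz and Magidor \cite{JM} then showed that large cardinals are
needed for any failure of maximal resolvability in this class.

Our subject is the same question for spaces of small extent. It goes
back to Malykhin \cite{Ma}, who found an irresolvable Hausdorff
Lindel\"of space of uncountable dispersion character and asked about
regular ones. Pavlov \cite{Pa} proved that regular spaces with
$\Delta(X)>e(X)^+$ are $\omega$-resolvable, and Filatova \cite{Fi}
proved that regular Lindel\"of spaces with $\Delta(X)=\omega_1$ are
$2$-resolvable. Both results were improved in \cite{Ext}: every regular
space with $\Delta(X)>e(X)$ is $\omega$-resolvable. If extent is
replaced by spread then one even has maximal resolvability \cite{Spr}.
For extent this was left open in \cite{Ext}, already for Lindel\"of
spaces. Lipin \cite{Li} settled the Lindel\"of case when
$|X|=\Delta(X)$ has uncountable cofinality. For countable cofinality he
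left even $\omega_1$-resolvability open.

We shall give a complete answer in the constructible universe.

\begin{theorem}\label{tm:main}
Assume $V=L$ and let $\theta$ be an uncountable regular cardinal. If
$X$ is a regular space with $\Delta(X)\ge\theta$ and $X$ has no closed
discrete subset of size $\theta$, then $X$ is maximally resolvable.
\end{theorem}

The choice $\theta=e(X)^+$ gives the following.

\begin{corollary}
If $V=L$ then every regular space with $\Delta(X)>e(X)$ is maximally
resolvable. In particular, so is every regular Lindel\"of space of
uncountable dispersion character.
\end{corollary}

Thus one cannot construct a counterexample in ZFC. We do not know if
there is a consistent one, but theorem \ref{tm:zfc} below excludes this
for a proper class of cardinals.

From now on $\theta$ is a fixed uncountable regular cardinal.

\begin{definition}
For $\lambda\ge\theta$, a {\em $(\theta,\lambda)$-space} is a regular
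space $X$ with $|X|=\Delta(X)=\lambda$ in which every set of size
$\theta$ has an accumulation point.
\end{definition}

Let $X$ be as in theorem \ref{tm:main} and let $G$ be a non-empty open
set. Choose a non-empty open $U\subs G$ of least possible size
$\lambda$, and a non-empty open $V$ with $\cl V\subs U$. Then $\cl V$
is a $(\theta,\lambda)$-space and $\lambda\ge\Delta(X)$. By lemma
\ref{lm:elkin}, it is therefore enough to {\em find a non-empty
$\lambda$-resolvable subspace in every $(\theta,\lambda)$-space}.

By the same argument, each non-empty open subset of a
$(\theta,\lambda)$-space includes a closed subspace that is again a
$(\theta,\lambda)$-space. While looking for a $\lambda$-resolvable
subspace we may pass to such a closed subspace. We call this {\em
shrinking} the space into the given open set.

A {\em coloring} of $X$ is a map $c$ from a subset of $X$ to the
ordinals. A set $F$ {\em sees} the color $\alpha$ if
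$F\cap\cl{c^{-1}\{\alpha\}}\ne\empt$. A point $x$ sees $\alpha$ if
$\{x\}$ does.

\begin{lemma}\label{lm:see}
Suppose that $X$ is regular and has a coloring for which the closure of
each non-empty open set sees all colors $\alpha<\lambda$. Then $X$ is
$\lambda$-resolvable.
\end{lemma}

\begin{proof}
Each non-empty open $G$ includes such a closure. So $G$ meets
$\cl{c^{-1}\{\alpha\}}$, and hence $c^{-1}\{\alpha\}$, for every
$\alpha<\lambda$.
\end{proof}

\section{Stationary systems and regular cardinals}

In this section $\lambda\ge\theta$ is regular. We need two known
sufficient conditions for $\lambda$-resolvability. A point $x$ is a
{\em $T_\lambda$ point} of $X$ if for each $S\in[X]^{<\lambda}$ it lies
in the closure of some member of $[X\setm S]^{<\lambda}$. The first
condition comes from \cite{Pa} and \cite{Spr}, and is stated in this
form in \cite{MN}.

\begin{lemma}\label{lm:T}
A space of regular cardinality $\lambda$ whose $T_\lambda$ points are
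dense is $\lambda$-resolvable.
\end{lemma}

Recall that $x$ is a complete accumulation point of $A$ if
$|G\cap A|=|A|$ for all neighborhoods $G$ of $x$.

\begin{qtheorem}[Lipin, \cite{Li}]
Let $X$ be a regular space for which $\lambda=|X|=\Delta(X)$ is a
regular cardinal. If every subset of size $\lambda$ has a complete
accumulation point, then $X$ is $\lambda$-resolvable.
\end{qtheorem}

What these results leave out is the case in which large sets accumulate
only through their small subsets. For this we use a form of Fleissner's
diamond for stationary systems \cite{Fl}. We do not assume that all the
sets $S(B)$ below are stationary, so we include the proof, which
follows his.

\begin{lemma}\label{lm:dia}
Assume $V=L$. Let $\mathcal T_\delta\subs\mathcal P(\delta)$ for
$\delta<\lambda$, and for $B\subs\lambda$ put
$$S(B)=\{\delta<\lambda:B\cap\delta\in\mathcal T_\delta\}.$$
There are $\Sigma\subs\lambda$ and a sequence
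$\seq{(B_\delta,\alpha_\delta):\delta\in\Sigma}$ with
$B_\delta\in\mathcal T_\delta$ such that the set
$$\{\delta\in\Sigma:B_\delta=B\cap\delta\text{ and }
\alpha_\delta=\alpha\}$$
is stationary whenever $S(B)$ is stationary and $\alpha<\lambda$.
\end{lemma}

\begin{proof}
For a limit ordinal $\delta\le\lambda$, call $(B,\alpha,C)$ a {\em
$\delta$-failure} if $B\subs\delta$, $\alpha<\delta$, $C$ is club in
$\delta$, and no $\gamma\in C\cap\Sigma$ satisfies
$(B_\gamma,\alpha_\gamma)=(B\cap\gamma,\alpha)$. This depends only on
the part of the sequence below $\delta$. Recursively, we put a limit
$\delta<\lambda$ into $\Sigma$ iff there is a $\delta$-failure with
first coordinate in $\mathcal T_\delta$. In that case
$B_\delta,\alpha_\delta$ are the first two coordinates of the
$<_L$-least such failure.

If the conclusion is false, let $t=(B,\alpha,C)$ be the $<_L$-least
$\lambda$-failure for which $S(B)$ is stationary. Take
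$M\prec L_{\lambda^{++}}$ of size less than $\lambda$ that contains $t$
and both sequences, such that $\delta=M\cap\lambda$ is an ordinal in
$S(B)$. Let $\pi:M\to L_\beta$ be the transitive collapse. Then
$\pi(t)=(B\cap\delta,\alpha,C\cap\delta)$ is a $\delta$-failure and
$B\cap\delta\in\mathcal T_\delta$.

Any $\delta$-failure that precedes $\pi(t)$ in $<_L$ belongs to
$L_\beta$. By elementarity, it has the form $\pi(t')$ for a
$\lambda$-failure $t'=(B',\alpha',C')\in M$ with $t'<_Lt$. By the
choice of $t$, the set $S(B')$ is disjoint from a club in $M$, and this
club contains $\delta$. Hence
$\pi(B')=B'\cap\delta\notin\mathcal T_\delta$.

It follows that $\delta\in\Sigma$ and
$(B_\delta,\alpha_\delta)=(B\cap\delta,\alpha)$. As $\delta\in C$, this
contradicts that $t$ is a $\lambda$-failure.
\end{proof}

\begin{theorem}\label{tm:reg}
If $V=L$ and $\lambda$ is regular, then every $(\theta,\lambda)$-space
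$X$ has a non-empty $\lambda$-resolvable subspace.
\end{theorem}

\begin{proof}
Let the underlying set of $X$ be $\lambda$. Apply lemma \ref{lm:dia} to
$$\mathcal T_\delta=\{B\subs\delta:\cl B\not\subs\delta\}.$$

Suppose first that $S(U)$ is stationary for every non-empty open $U$.
For $\delta\in\Sigma$ pick $x_\delta\in\cl{B_\delta}\setm\delta$. Let
$C$ be the club of those $\delta$ for which $x_\gamma<\delta$ holds for
all $\gamma\in\Sigma\cap\delta$. The points $x_\delta$ with
$\delta\in\Sigma\cap C$ are distinct, so we may give each of them the
color $\alpha_\delta$. For any non-empty open $U$ and $\alpha<\lambda$
there is $\delta\in\Sigma\cap C$ with $B_\delta=U\cap\delta$ and
$\alpha_\delta=\alpha$. Then $x_\delta\in\cl U$ has color $\alpha$, and
lemma \ref{lm:see} applies.

Otherwise, shrinking gives a $(\theta,\lambda)$-space $Z\subs\lambda$
such that $\cl{Z\cap\delta}\subs\delta$ for club many $\delta$. If the
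$T_\lambda$ points of $Z$ are dense, we are done by lemma \ref{lm:T}.
If not, we shrink again and may assume that $Z$ has no $T_\lambda$
points. Then for $x\in Z$ there is $g(x)<\lambda$ such that $x$ is not
in the closure of any bounded subset of $Z\setm g(x)$.

By Lipin's theorem it now suffices to find a complete accumulation
point for a given $A\in[Z]^\lambda$. Choose an increasing continuous
sequence $\seq{\delta_\xi:\xi<\lambda}$ with $\delta_0=0$ such that
$$\cl{Z\cap\delta_\xi}\subs\delta_\xi,\qquad
g[Z\cap\delta_\xi]\subs\delta_\xi,$$
and there is a point $a_\xi\in A\cap[\delta_\xi,\delta_{\xi+1})$ for
each $\xi$. The set $\{a_\xi:\xi<\lambda\}$ has an accumulation point
$x\in Z$, say $x\in[\delta_\xi,\delta_{\xi+1})$. This point is not in
the closure of $\{a_\zeta:\zeta<\xi\}$, nor in the closure of
$\{a_\zeta:\xi<\zeta<\eta\}$ for any $\eta<\lambda$. Hence each
neighborhood of $x$ contains $a_\zeta$ for cofinally many $\zeta$, as
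required.
\end{proof}

\section{Colorings from coherent sequences}

If $\lambda$ is singular then we shall have to color closed sets that
are much smaller than the space, and guessing as above no longer helps.
Instead, we shall locate an accumulation point at a limit level of a
chain of sets, and read off its color from that level. The next lemma
finds the point.

\begin{lemma}\label{lm:catch}
Assume that every subset of $X$ of size $\theta$ has an accumulation
point. Let $\seq{V_j:j\le\theta}$ be a continuous increasing chain of
subsets of $X$, and let $b_j\in V_{j+1}\setm V_j$ for $j<\theta$.
Suppose that
$$V_j\cap\cl{\{b_k:j<k<\theta\}}=\empt\quad\text{for all }j<\theta.$$
Then $\cl{\{b_k:k<j\}}\not\subs V_j$ for some limit $j\le\theta$.
\end{lemma}

\begin{proof}
Let $j\le\theta$ be least such that $\{b_k:k<j\}$ has an accumulation
point $x$. Then $j$ is a limit ordinal. If $x\in V_j$ then $x\in V_i$
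for some $i<j$. By our assumption, $x$ is then an accumulation point of
$\{b_k:k\le i\}$, contrary to the choice of $j$.
\end{proof}

We cannot prescribe the value of $j$, so we need the same color at all
the levels that may occur.

\begin{definition}
Let $\sigma$ be an uncountable regular cardinal and $\delta$ an ordinal
with $\cf(\delta)=\nu>\sigma$. An ordinal valued function $d$ is {\em
$\sigma$-fat at $\delta$} if for each club $C\subs\delta$ and each
$\alpha<\nu$ there is a closed set $E\subs C$ of order type $\sigma+1$
on which $d$ is constantly $\alpha$.
\end{definition}

A sequence $\seq{C_\delta:\delta\in S}$, indexed by limit ordinals, is
{\em coherent} if each $C_\delta$ is club in $\delta$, and each limit
point $\gamma<\delta$ of $C_\delta$ satisfies $\gamma\in S$ and
$C_\gamma=C_\delta\cap\gamma$. We write $C_\delta(i)$ for the $i$th
element of $C_\delta$. The following is a version of the usual argument
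for splitting a stationary set.

\begin{lemma}\label{lm:fat}
Let $\sigma<\nu$ be uncountable regular cardinals. Suppose that
$\seq{C_\delta:\delta\in S}$ is coherent, and that for stationarily
many $\delta\in S\cap\nu$ we have $\cf(\delta)=\sigma$ and
$\otp(C_\delta)<\delta$. Then some $d:\nu\to\nu$ is $\sigma$-fat at
$\nu$.
\end{lemma}

\begin{proof}
By Fodor's lemma there are $\zeta<\nu$ and a stationary
$S'\subs S\cap\nu$ such that $\cf(\delta)=\sigma$ and
$\otp(C_\delta)=\zeta$ for all $\delta\in S'$. There is $i<\zeta$ such
that $\{\delta\in S':C_\delta(i)\ge\beta\}$ is stationary for every
$\beta<\nu$. Otherwise, intersecting $\zeta$ many clubs, we would find
$\beta<\delta\in S'$ with $C_\delta\subs\beta$. By Fodor's lemma again,
the set
$$H=\bigl\{\xi<\nu:\{\delta\in S':C_\delta(i)=\xi\}
\text{ is stationary}\bigr\}$$
is unbounded in $\nu$. Fix a bijection $f:H\to\nu$. Put
$d(\gamma)=f(C_\gamma(i))$ whenever this is defined, and $d(\gamma)=0$
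otherwise.

Given a club $C$ and $\alpha<\nu$, choose a limit point $\delta\in S'$
of $C$ with $f(C_\delta(i))=\alpha$. The limit points of $C_\delta$
that lie in $C\cap\delta$ and above $C_\delta(i)$ form a club in
$\delta$. By coherence $d$ has the value $\alpha$ at each of them. Take
a subclub of order type $\sigma$ and add $\delta$ to it.
\end{proof}

For $A\subs X$ we set
$$\ct(A)=\bigcup\{\cl a:a\in[A]^{\le\theta}\},$$
and call $A$ {\em $\theta$-closed} if $\ct(A)=A$. The operator $\ct$ is
idempotent and commutes with finite unions, and $\ct(A)\subs\cl A$.

Before turning to singular cardinals, we show what these tools give in
ZFC. The coherent sequence needed is supplied by Shelah's theorem on
partial squares, of which we quote a consequence.

\begin{qtheorem}[Shelah, \cite{Sh}]
If $\theta<\mu$ are regular then there is a coherent sequence
$\seq{C_\delta:\delta\in S}$ with $S\subs\mu^+$ and all order types
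less than $\mu$, such that stationarily many members of $S$ have
cofinality $\theta$.
\end{qtheorem}

\begin{theorem}\label{tm:zfc}
If $\mu=\mu^\theta$ is regular, then every $(\theta,\mu^+)$-space is
maximally resolvable.
\end{theorem}

\begin{proof}
Put $\lambda=\mu^+$. By lemma \ref{lm:elkin}, it is enough to find a
non-empty $\lambda$-resolvable subspace in a given
$(\theta,\lambda)$-space $X$.

Let $\mathcal A=\{a\in[X]^{\le\theta}:|\cl a|=\lambda\}$. Since
$\lambda^\theta=\lambda$, we can recursively choose distinct points
$x_{a,\alpha}\in\cl a$ for $a\in\mathcal A$ and $\alpha<\lambda$. Give
$x_{a,\alpha}$ the color $\alpha$. If every non-empty open set includes
a member of $\mathcal A$, then lemma \ref{lm:see} applies. So, after
shrinking, we may assume that $\mathcal A=\empt$. Then $|A|\le\mu$
implies $|\ct(A)|\le\mu$.

In view of lemma \ref{lm:T}, we may also assume that there are no
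$T_\lambda$ points. For each $x$ fix $S_x\in[X]^{\le\mu}$ with
$x\notin\ct(X\setm S_x)$. Write $X$ as the union of a continuous
increasing chain $\seq{X_\gamma:\gamma<\lambda}$ of sets of size at
most $\mu$, such that $X_0=\empt$ and
$$\ct(X_\gamma)\cup\bigcup\{S_x:x\in X_\gamma\}\subs X_{\gamma+1}.$$
By Shelah's theorem and lemma \ref{lm:fat} there is a function $d$ that
is $\theta$-fat at $\lambda$. Give all points of
$X_{\gamma+1}\setm X_\gamma$ the color $d(\gamma)$.

Let $U$ be non-empty open and $\alpha<\lambda$. There is a club $C$
such that $U$ meets $X_{\gamma'}\setm X_\gamma$ for all
$\gamma<\gamma'$ in $C$. Choose an increasing continuous sequence
$\seq{\gamma_j:j\le\theta}$ in $C$ on which $d$ is constantly $\alpha$,
and points $b_j\in U\cap(X_{\gamma_{j+1}}\setm X_{\gamma_j})$. Lemma
\ref{lm:catch} applies with $V_j=X_{\gamma_j}$ and yields a point
$x\in\cl{\{b_k:k<j\}}\setm X_{\gamma_j}$. As
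$x\in\ct(X_{\gamma_j})\subs X_{\gamma_j+1}$, its color is $\alpha$, and
$x\in\cl U$. Lemma \ref{lm:see} completes the proof.
\end{proof}

In $L$, fatness can be arranged at many ordinals at once. We use the
following facts, for which see \cite{Je} and \cite{De}.

\begin{qtheorem}[Jensen]
Assume $V=L$.
\begin{enumerate}[(1)]
\item There is a coherent sequence indexed by all singular limit
ordinals, with $\otp(C_\delta)<\delta$ for each $\delta$.
\item For each singular cardinal $\mu$ there is a coherent sequence
indexed by all limit ordinals below $\mu^+$, with $\otp(C_\delta)<\mu$
for each $\delta$.
\end{enumerate}
\end{qtheorem}

The recursion on order types in the next proof is in the spirit of
Prikry and Solovay \cite{PS}.

\begin{lemma}\label{lm:global}
Assume $V=L$. Let $\kappa\le\rho$ be infinite cardinals with
$\rho>\theta$ regular, and let $\seq{\nu_i:i<\kappa}$ be an increasing
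sequence of regular cardinals above $\rho$. Then there is a function
$d$ on the ordinals that is $\theta$-fat at every ordinal whose
cofinality is one of the $\nu_i$.
\end{lemma}

\begin{proof}
We first show that for uncountable regular $\sigma<\nu$ there is a
function $d_{\sigma,\nu}$ that is $\sigma$-fat at all ordinals of
cofinality $\nu$. Take the sequence given by (1). Below $\nu$ use lemma
\ref{lm:fat}. For singular limit $\gamma>\nu$ put
$$d_{\sigma,\nu}(\gamma)=d_{\sigma,\nu}(\otp(C_\gamma)),$$
and let all other values be $0$.

We check fatness by induction. Let $\delta>\nu$ have cofinality $\nu$,
and let $C\subs\delta$ be club. The ordinal
$\zeta=\otp(C_\delta)<\delta$ has cofinality $\nu$, and the limit
ordinals $\xi<\zeta$ with $\nu<C_\delta(\xi)\in C$ form a club in it.
For these $\xi$, coherence gives
$d_{\sigma,\nu}(C_\delta(\xi))=d_{\sigma,\nu}(\xi)$. As the map
$\xi\mapsto C_\delta(\xi)$ is increasing and continuous, fatness at
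$\zeta$ implies fatness at $\delta$.

Now put $d(\gamma)=d_{\rho,\nu_i}(\gamma)$ if
$d_{\theta,\rho}(\gamma)=i<\kappa$, and $d(\gamma)=0$ otherwise. Let
$\cf(\delta)=\nu_i$ and $\alpha<\nu_i$. Any club in $\delta$ includes a
closed set $E$ of type $\rho+1$ on which $d_{\rho,\nu_i}$ is constantly
$\alpha$. Since $\cf(\max E)=\rho$, the set $E$ has a closed subset of
type $\theta+1$ on which $d_{\theta,\rho}$ is constantly $i$. On this
subset $d$ is constantly $\alpha$.
\end{proof}

\section{Filtrations and singular cardinals}

Throughout this section we assume $V=L$, and $X$ is a
$(\theta,\lambda)$-space with $\lambda$ singular. Put
$\kappa=\cf(\lambda)$ and fix a regular $\rho$ with
$\kappa+\theta^{++}\le\rho<\lambda$. Fix also an increasing sequence
$\seq{\nu_i:i<\kappa}$, cofinal in $\lambda$, in which each $\nu_i$ is
the successor of a regular cardinal that is at least $\rho$. Write
$N=\{\nu_i:i<\kappa\}$, and let $d$ be given by lemma \ref{lm:global}.

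In a Hausdorff space the closure of a set of size $\theta$ has size at
most $2^{2^\theta}$. So GCH gives
$|\ct(A)|\le|A|^\theta\cdot\theta^{++}$. In particular,
\begin{equation}\label{eq:size}
\text{if $\mu\ge\theta^{++}$, $\cf(\mu)>\theta$ and $|A|\le\mu$, then
$|\ct(A)|\le\mu$.}
\end{equation}
Hence for $\nu\in N$ the operator $\ct$ preserves both having size
$\nu$ and having size less than $\nu$.

\begin{definition}
Let $|A|=\nu\in N$. A point $x$ is {\em persistent} for $A$ if
$x\in\ct(A\setm S)$ whenever $|S|<\nu$. We call $A$ {\em loose} if no
point is persistent for it.
\end{definition}

If $A$ is loose then so are its subsets of the same size. The two kinds
of sets will be handled by different colorings. For a loose set we find
a point of the required color at a limit level. For other sets we make
a persistent point see all the colors.

\begin{lemma}\label{lm:loose}
Let $A$ be loose and $|A|=\nu\in N$.
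\begin{enumerate}[(a)]
\item The set $\ct(A)$ is loose.
\item If $A$ is $\theta$-closed and $|Z|<\nu$, then $A\setm Z$ has a
$\theta$-closed subset of size $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each point $x$ fix $S_x\in[A]^{<\nu}$ with
$x\notin\ct(A\setm S_x)$. Since
$$\ct(A)\setm\ct(S_x)\subs\ct(A\setm S_x)$$
and $|\ct(S_x)|<\nu$, the point $x$ is not persistent for $\ct(A)$.
This is (a). For (b) take $\ct\bigl(A\setm\bigcup_{x\in Z}S_x\bigr)$.
\end{proof}

Both colorings are built by induction on cardinality. A {\em
filtration} of a set $W\subs X$ of size $\chi\ge\nu_0$ is a continuous
increasing chain $\seq{W_\gamma:\gamma\le\cf(\chi)}$ such that
$W_0=\empt$, $W_{\cf(\chi)}=W$, and $|W_\gamma|<\chi$ for
$\gamma<\cf(\chi)$. Its {\em pieces} are the sets
$P_\gamma=W_{\gamma+1}\setm W_\gamma$.

For $A\subs W$ with $|A|=\nu\in N$, let $\delta(A)$ be the least
$\delta$ with $|A\cap W_\delta|=\nu$. As $\nu$ is regular, $\delta(A)$
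is either a successor or a limit of cofinality $\nu$.

\begin{definition}
The filtration is {\em good} if for each such $A$, with
$\delta=\delta(A)$, there is $A'\in[A\cap W_\delta]^\nu$ satisfying the
following.
\begin{enumerate}[(1)]
\item If $\delta$ is a successor then $W\cap\ct(A')\subs W_\delta$.
\item If $\delta$ is a limit then
$W\cap\ct(A'\cap W_\gamma)\subs W_{\gamma+1}$ for club many
$\gamma<\delta$.
\end{enumerate}
\end{definition}

If $W\cap\ct(W_{\gamma+1})=W_{\gamma+1}$ for all $\gamma$, then the
filtration is good, with $A'=A\cap W_\delta$. Such filtrations need not
exist when $\chi$ is the successor of a cardinal of small cofinality.
There we use a square sequence in a familiar way, compare \cite{HJS}
and \cite{FM}.

\begin{lemma}\label{lm:filt}
Let $W\subs X$ have size $\chi\ge\nu_0$, and let
$h:[W]^{<\chi}\to[W]^{<\chi}$. Then $W$ has a good filtration with
$h(W_\gamma)\subs W_{\gamma+1}$ for all $\gamma<\cf(\chi)$.
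\end{lemma}

\begin{proof}
Write $W=\bigcup\{R_\gamma:\gamma<\cf(\chi)\}$ with $|R_\gamma|<\chi$.
Once $W_\gamma$ is defined, we put
$Z_\gamma=W_\gamma\cup h(W_\gamma)\cup R_\gamma$. Unless $\chi=\mu^+$
with $\cf(\mu)\le\theta$, it follows from \eqref{eq:size} that we may
simply take $W_{\gamma+1}=W\cap\ct(Z_\gamma)$.

So assume that $\chi=\mu^+$ and $\cf(\mu)\le\theta$. Then $\mu>\rho$ is
singular. Let $\seq{C_\gamma}$ be given by part (2) of Jensen's
theorem, and let $\seq{\mu_i:i<\cf(\mu)}$ be an increasing sequence of
regular cardinals above $\rho$ with limit $\mu$. We define sets
$M_{\gamma,i}\subs W$ of size at most $\mu_i$, increasing with $i$, and
let $W_\gamma=\bigcup_iM_{\gamma,i}$.

Start with $M_{0,i}=\empt$. At a successor step, write $Z_\gamma$ as an
increasing union of sets $Z_{\gamma,i}$ of size at most $\mu_i$, and
put
$$M_{\gamma+1,i}=W\cap\ct(M_{\gamma,i}\cup Z_{\gamma,i}).$$
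For limit $\gamma<\chi$ put
$$M_{\gamma,i}=\bigcup\{M_{\beta,i}:\beta\in C_\gamma\}
\quad\text{if }\otp(C_\gamma)\le\mu_i,$$
and $M_{\gamma,i}=\empt$ otherwise. In the limit case
$W_\gamma=\bigcup_{\beta\in C_\gamma}W_\beta$, so we get a filtration.

Let $A\subs W$ have size $\nu\in N$ and let $\delta=\delta(A)$. We have
$\nu\ne\chi$, because $\mu$ is singular, and so $\delta<\chi$. As
$\nu>\cf(\mu)$, there is $i$ for which $A'=A\cap M_{\delta,i}$ has size
$\nu$. If $\delta$ is a successor then
$W\cap\ct(A')\subs M_{\delta,i}\subs W_\delta$.

If $\delta$ is a limit then $\otp(C_\delta)\le\mu_i$, and each
$a\in A'$ belongs to $M_{\beta(a),i}$ for some $\beta(a)\in C_\delta$.
We have $|A'\cap W_\gamma|<\nu=\cf(\delta)$ for $\gamma<\delta$. So
club many $\gamma<\delta$ are limit points of $C_\delta$ such that
$\beta(a)<\gamma$ for all $a\in A'\cap W_\gamma$. For these $\gamma$,
coherence gives $A'\cap W_\gamma\subs M_{\gamma,i}$. Therefore
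$W\cap\ct(A'\cap W_\gamma)\subs M_{\gamma+1,i}\subs W_{\gamma+1}$.
\end{proof}

We first deal with loose sets. A piece at a limit level has two tasks.
It must show the single color $d(\gamma)$ at every point that
accumulates from below, and it must show all colors to the loose sets
that lie inside it. The two tasks can be reconciled because the
inductive statement keeps a dense set uncolored.

\begin{lemma}\label{lm:first}
Every $W\subs X$ has a coloring $c$ such that
\begin{enumerate}[(1)]
\item $W\setm\dom c$ is dense in $W$;
\item every loose $\theta$-closed set $K\subs W$ of size $\nu\in N$
sees all colors $\alpha<\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $|W|<\nu_0$, take $c=\empt$. Otherwise
fix a good filtration of $W$ and split each piece into
$$P'_\gamma=P_\gamma\cap\ct(W_\gamma)\quad\text{and}\quad
P''_\gamma=P_\gamma\setm\ct(W_\gamma).$$
Color each of these sets by the inductive hypothesis, and let
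$D'_\gamma$ and $D''_\gamma$ be their uncolored dense parts. Then give
all points of $D'_\gamma$ the color $d(\gamma)$. This defines $c$.
Observe that
\begin{equation}\label{eq:level}
\text{every point of $P'_\gamma$ sees the color $d(\gamma)$.}
\end{equation}
The uncolored set is $D=\bigcup_\gamma D''_\gamma$. Since
$P'_\gamma\subs\cl{W_\gamma}$ and $P''_\gamma\subs\cl{D''_\gamma}$,
induction on $\gamma$ shows that $W_\gamma\subs\cl D$. So (1) holds.

For (2), fix $K$ and $\alpha<\nu$. Put $\delta=\delta(K)$, and let
$A'\in[K\cap W_\delta]^\nu$ be given by goodness.

\smallskip
{\em Case 1: $\delta=\gamma+1$.} The set $\ct(A')$ is a $\theta$-closed
subset of $K\cap W_{\gamma+1}$, and $|K\cap W_\gamma|<\nu$. By lemma
\ref{lm:loose}(b) there is a $\theta$-closed $K_1\subs K\cap P_\gamma$
of size $\nu$. If $K_1\cap\ct(W_\gamma)$ has size $\nu$, then it is a
loose $\theta$-closed subset of $P'_\gamma$. If not, lemma
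\ref{lm:loose}(b) gives a loose $\theta$-closed subset of
$K_1\cap P''_\gamma$ of size $\nu$. In either case $K$ sees $\alpha$ by
the inductive hypothesis.

\smallskip
{\em Case 2: $\cf(\delta)=\nu$.} For $x\in K$ fix $S_x\in[K]^{<\nu}$
with $x\notin\ct(K\setm S_x)$. Since $|K\cap W_\gamma|<\nu$ for
$\gamma<\delta$, there is a club $C\subs\delta$ such that for all
$\gamma<\gamma'$ in $C$
\begin{enumerate}[(i)]
\item $\ct(A'\cap W_\gamma)\subs W_{\gamma+1}$;
\item $A'$ meets $W_{\gamma'}\setm W_\gamma$;
\item $S_x\cap W_\delta\subs W_{\gamma'}$ for each
$x\in K\cap W_\gamma$.
\end{enumerate}
In (i) we used that $\ct(A')\subs K\subs W$. As $d$ is $\theta$-fat at
$\delta$, there is an increasing continuous sequence
$\seq{\gamma_j:j\le\theta}$ in $C$ on which $d$ is constantly $\alpha$.
By (ii), we can pick
$b_j\in A'\cap(W_{\gamma_{j+1}}\setm W_{\gamma_j})$ for $j<\theta$.

The closure of $\{b_k:j<k<\theta\}$ lies in $K$. If
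$x\in K\cap W_{\gamma_j}$ then, by (iii), none of these $b_k$ belongs
to $S_x$, so $x$ is not in that closure. Thus lemma \ref{lm:catch}
applies with $V_j=W_{\gamma_j}$, and we get a point
$$x\in\cl{\{b_k:k<j\}}\setm W_{\gamma_j}$$
for some $j\le\theta$. Now $x\in\ct(A'\cap W_{\gamma_j})$, so by (i) we
have $x\in K\cap P'_{\gamma_j}$. By \eqref{eq:level}, $x$ sees
$d(\gamma_j)=\alpha$.
\end{proof}

In the opposite situation, a persistent point of a subset of a piece
may lie in an earlier piece. So the inductive statement distinguishes
the set $Y$ that we may color from a larger set $W$ that contains the
relevant closures. We say that $x$ is {\em $\chi$-rich for $Y$} if
$x\in\ct(Y\setm S)$ whenever $|S|<\chi$.

\begin{lemma}\label{lm:second}
Assume that $X$ has no loose subsets. Then for all $Y\subs W\subs X$
there is a coloring $c$ with $\dom c\subs Y$ such that
\begin{enumerate}[(1)]
\item if $A\subs Y$, $|A|=\nu\in N$ and $\ct(A)\subs W$, then $\ct(A)$
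sees all colors $\alpha<\nu$;
\item if $\chi=|W|\ge\nu_0$ is regular, then each $x\in W$ that is
$\chi$-rich for $Y$ sees all colors $\alpha<\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\chi=|W|$. If $\chi<\nu_0$, take $c=\empt$.
Otherwise we shall choose a good filtration of $W$ and color a set
$T\subs Y$ that meets each piece in at most $\theta$ points. We then
complete $c$ by applying the inductive hypothesis to each of the pairs
$$(Y\cap P_\gamma)\setm T\subs W_{\gamma+1}.$$
We shall also have cardinals $\chi_\gamma$, for $\gamma<\cf(\chi)$,
such that $\chi_\gamma\ge\gamma$ and
\begin{equation}\label{eq:rich}
\text{each $x\in W_\gamma\cap\ct(Y\setm W_{\gamma+1})$ sees all colors
$\alpha<\chi_\gamma$.}
\end{equation}

\smallskip
{\em Case 1: $\chi$ is regular.} For each $x\in W$ that is not
$\chi$-rich for $Y$, fix $S_x\in[Y]^{<\chi}$ with
$x\notin\ct(Y\setm S_x)$. By lemma \ref{lm:filt} there is a good
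filtration in which $S_x\subs W_{\gamma+1}$ for all such
$x\in W_\gamma$.

List in order type at most $\chi$ all pairs $(x,\alpha)$, where
$x\in W$ is $\chi$-rich for $Y$ and $\alpha<\chi$. When we come to
$(x,\alpha)$, the sets chosen so far are included in some $W_\gamma$
with $\gamma<\chi$. Choose $b\in[Y\setm W_\gamma]^{\le\theta}$ with
$x\in\cl b$, and give its points the color $\alpha$. Let $T$ be the
union of all chosen sets. No piece meets two of them, so
$|T\cap P_\gamma|\le\theta$. Clearly (2) holds. A point as in
\eqref{eq:rich} must be $\chi$-rich for $Y$, so \eqref{eq:rich} holds
with $\chi_\gamma=\chi$.

\smallskip
{\em Case 2: $\chi$ is singular.} Here (2) is vacuous, and we put
$T=\empt$. Write $W=\bigcup\{R_\gamma:\gamma<\cf(\chi)\}$ with
$|R_\gamma|<\chi$. Given $W_\gamma$, choose a regular $\chi_\gamma$
with
$$|W_\gamma\cup R_\gamma|+\nu_0<\chi_\gamma<\chi.$$
For $x\in W_\gamma$, consider the disjoint families that consist of
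sets $b\in[Y\setm W_\gamma]^{\le\theta}$ with $x\in\cl b$. Choose such
a family $\mathcal B_x$ that either has size $\chi_\gamma$, or is
smaller and maximal. By \eqref{eq:size} there is a set
$W_{\gamma+1}=W\cap\ct(W_{\gamma+1})$ of size $\chi_\gamma$ that
includes $W_\gamma\cup R_\gamma$ and all members of all these
$\mathcal B_x$. Taking unions at limits, we obtain a good filtration.
The $\chi_\gamma$ increase strictly, so $\chi_\gamma\ge\gamma$.

If $x\in W_\gamma\cap\ct(Y\setm W_{\gamma+1})$ then $\mathcal B_x$ is
not maximal, hence it has size $\chi_\gamma$. So $x$ is
$\chi_\gamma$-rich for $Y\cap P_\gamma$. Now \eqref{eq:rich} follows
from clause (2) for the pair $Y\cap P_\gamma\subs W_{\gamma+1}$.

\smallskip
It remains to prove (1), which we do for both cases together. Let
$\alpha<\nu$ and $\delta=\delta(A)$, and let $A'$ be given by goodness.
If $\delta=\gamma+1$, then $A''=A'\setm(W_\gamma\cup T)$ is a subset of
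$(Y\cap P_\gamma)\setm T$ of size $\nu$, and
$\ct(A'')\subs W_{\gamma+1}$. So $\ct(A'')$ sees $\alpha$ by the
inductive hypothesis.

Finally, let $\cf(\delta)=\nu$. As $A'$ is not loose, it has a
persistent point $x$. This point is in the closure of a subset of $A'$
of size at most $\theta$, so $x\in\ct(A'\cap W_\beta)$ for all large
$\beta<\delta$. By goodness, $x\in W_\gamma$ for some $\gamma<\delta$.
Since $\delta\ge\nu$, we may take $\gamma>\alpha$. We have
$|A'\cap W_{\gamma+1}|<\nu$, so persistence gives
$x\in\ct(Y\setm W_{\gamma+1})$. By \eqref{eq:rich}, the point
$x\in\ct(A)$ sees $\alpha$.
\end{proof}

\begin{theorem}\label{tm:sing}
If $V=L$ and $\lambda$ is singular, then every $(\theta,\lambda)$-space
$X$ has a non-empty $\lambda$-resolvable subspace.
\end{theorem}

\begin{proof}
Suppose first that each non-empty open set $U$ has loose subsets of
size $\nu$ for cofinally many $\nu\in N$. Color $X$ by lemma
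\ref{lm:first}. Given $U$ and $\alpha<\lambda$, choose a loose
$A\subs U$ with $|A|>\alpha$. By lemma \ref{lm:loose}(a), the set
$\ct(A)\subs\cl U$ is loose and $\theta$-closed, so it sees $\alpha$.
Thus $X$ is $\lambda$-resolvable by lemma \ref{lm:see}.

Otherwise we can shrink $X$, and drop an initial segment of $N$, so
that no loose subsets are left. Color $X$ by lemma \ref{lm:second} with
$Y=W=X$. Given a non-empty open $U$ and $\alpha<\lambda$, choose any
$A\subs U$ with $\alpha<|A|\in N$. Then $\ct(A)\subs\cl U$ sees
$\alpha$, and lemma \ref{lm:see} applies again.
\end{proof}

By the reduction in section 1, theorems \ref{tm:reg} and \ref{tm:sing}
together prove theorem \ref{tm:main}. The only consequences of $V=L$
that we used are GCH, the two square principles, and lemma
\ref{lm:dia}.

Our arguments leave the following questions unanswered.

\begin{problem}
\begin{enumerate}[(1)]
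\item Is it consistent that a regular space $X$ of countable extent,
with $|X|=\Delta(X)=\omega_1$, fails to be $\omega_1$-resolvable?
\item Does theorem \ref{tm:main} follow from GCH alone?
\item Can one prove in ZFC that every regular $\sigma$-compact space
$X$ with $|X|=\Delta(X)=\aleph_\omega$ is $\omega_1$-resolvable?
\end{enumerate}
\end{problem}

\end{document}
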